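\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\mI}{\mathbb I}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\sV}{\mathscr V}
\newcommand{\sE}{\mathscr E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
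\DeclareMathOperator{\Tail}{Tail}
\allowdisplaybreaks

\begin{document}

\title[Harnack inequalities with supercritical drifts]
{Harnack inequalities for nonlocal operators with supercritical drifts via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack estimates of Chen and Zhang for the equation
$$
\partial_tu=\sL_tu+b\cdot\nabla u+f,
$$
where $\sL_t$ has a kernel comparable to that of the fractional Laplacian and the drift $b$ may be supercritical. One maximum principle, applied to two explicit functions, yields both the local upper bound and the weak Harnack inequality. No logarithmic estimate, Poincar\'e inequality, Moser iteration, covering argument or Bombieri--Giusti lemma is needed. The weak Harnack inequality is obtained with exponent one and without square integrability of $b$ or $\dv b$. It leads to a Harnack inequality in which only the negative part of $u$ contributes a tail. For distributional $f$, we show that the energy part of the upper bound requires a restriction on the exponents.

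\bigskip
\noindent\textbf{Keywords}: Harnack inequality, Nonlocal equations, Supercritical drift, Maximum principle, Barrier

\noindent\textbf{AMS 2020 Mathematics Subject Classification}: Primary: 35R09, 35B65; Secondary: 35B50
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moser \cite{Mo64,Mo71} proved the Harnack inequality for second order parabolic equations with measurable coefficients. His method estimates the positive powers, the negative powers and the logarithm of a solution separately, and then links the three estimates. It has since been adapted to many other equations, among them nonlocal ones.

This paper concerns the following equation on $\R^d$:
\begin{equation}\label{PDE}
\partial_tu=\sL_tu+b\cdot\nabla u+f,\qquad
\sL_tu(x):={\rm p.v.}\int_{\R^d}\big(u(x+y)-u(x)\big)K(t,y)\dif y.
\end{equation}
Here $\alpha\in(0,2)$, and $K$ is measurable with
\begin{equation}\label{K}
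K(t,y)=K(t,-y),\qquad 0<\kappa_0|y|^{-d-\alpha}\le K(t,y)\le\kappa_1|y|^{-d-\alpha}.
\end{equation}
The dilation $(t,x)\mapsto(\lambda^\alpha t,\lambda x)$ preserves \eqref{K}. It multiplies the $L^q_tL^p_x$-norm of the drift by $\lambda^{\alpha-1-\alpha/q-d/p}$ and that of the source by $\lambda^{\alpha-\alpha/q-d/p}$. Hence in the range
$$
\alpha-1<\tfrac\alpha q+\tfrac dp<\alpha
$$
a drift in $L^q_tL^p_x$ is supercritical, while a source in the same space is subcritical. Our proof exploits this difference. When a smooth barrier is subtracted from $u$, the drift acting on the barrier is only a source.

\subsection{Variational methods}
For $b=0$, Felsinger and Kassmann \cite{FK} obtained the weak Harnack inequality by Moser's method. Kassmann and Weidner \cite{KW} proved the full inequality, using tails that are only integrable in time. Subcritical and critical drifts are studied in \cite{NNSW}. For second order equations with supercritical divergence-free drifts, see \cite{AD} and the references there.

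The supercritical case of \eqref{PDE} is due to Chen and Zhang \cite{CZ}, and we know of no other proof of their results. They derive the upper bound from a theorem on De Giorgi classes. For the weak Harnack inequality they combine two Moser iterations, a weighted Poincar\'e inequality, a level set estimate for the logarithm and the Bombieri--Giusti lemma.

\subsection{Barrier methods}
For viscosity super-solutions there is a much shorter route, found by Silvestre \cite[Theorem 5.1]{Si}; see also \cite{KSS}. Long jumps feed mass into every point of a ball, so the solution stays above a bump whose height grows with that mass. Prasad \cite{Pr} has recently used comparison and barriers for weak solutions of fractional $p$-Laplace equations without drift. In \cite{Si,KSS} the drift is bounded. If $b$ is unbounded, a bump is no longer a sub-solution and pointwise comparison is unavailable.

We keep Silvestre's barrier and replace pointwise comparison by an integral maximum principle in the style of Stampacchia \cite{St} and Aronson--Serrin \cite{AS}. Its bound contains a positive power of the measure of the set where comparison fails. On a short time interval this factor is small, so the drift destroys at most half of the barrier, however large $b$ is. A bounded number of such intervals gives the weak Harnack inequality. The same factor is small at high levels of a sub-solution, and this gives the upper bound.

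Three further devices are borrowed. Truncation above a smooth level function is used in \cite{CCV}, and the removal of a tail by subtracting its time integral in \cite{KW}. The passage from a global to a local maximum principle by a weighted supremum is classical; compare \cite[Theorem 9.20]{GT}.

\subsection{Main results}
Let $B_r$ be the open ball of radius $r$ about the origin. Fix an interval $J=(t_0,t_1)$ of length at most $8$, and put
$$
D:=J\times B_2,\qquad \sP:=\partial_t-\sL_t-b\cdot\nabla,\qquad
\Tail(g)(t):=\int_{B_1^c}\frac{|g(t,y)|}{|y|^{d+\alpha}}\dif y .
$$
As in \cite{CZ}, we always assume \eqref{K} and the qualitative condition $|b|+|\nabla b|\in L^1_{\rm loc}(\R^{1+d})$.

\begin{definition}
For a bounded measurable function $u$ on $J\times\R^d$, the distribution $\sP u$ is given by
$$
\langle\sP u,\varphi\rangle:=-\int_J\int_{\R^d}u\,\big(\partial_t\varphi+\sL_t\varphi-\dv(b\varphi)\big),\qquad\varphi\in C_c^\infty(J\times\R^d).
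$$
We call $u$ a sub-solution, super-solution or solution of \eqref{PDE} in an open set if, respectively, $\sP u\le f$, $\sP u\ge f$ or $\sP u=f$ there.
\end{definition}

For $\bp=(p_1,\dots,p_d)$ write $|\frac1\bp|:=\sum_j\frac1{p_j}$, and set
$$
\mI^\beta_\alpha:=\Big\{(q,\bp)\in(1,\infty)^{1+d}:\ \tfrac\alpha q+|\tfrac1\bp|<\alpha-\beta\Big\}.
$$
The spaces $L^\bp$ and $\bH^{-\beta}_\bp$ are recalled in Section \ref{S2}. Our assumptions on the data are as follows.

\begin{enumerate}
\item[{\bf(H$_b$)}] For some $(q_1,\bp_1),(q_2,\bp_2)\in\mI^0_\alpha$,
$$
\|b\one_D\|_{L^{q_1}_tL^{\bp_1}_x}+\|(\dv b)\one_D\|_{L^{q_2}_tL^{\bp_2}_x}\le\kappa_b<\infty.
$$
\item[{\bf(H$_f$)}] For some $\beta\in[0,\alpha/2)$ and $(q_0,\bp_0)\in\mI^\beta_\alpha$, we have $\|f\|_*:=\|f\|_{L^{q_0}(J;\bH^{-\beta}_{\bp_0})}<\infty$ and
\begin{equation}\label{R}
\max_j\frac1{p_{0,j}}<\frac{\alpha+1}2-\beta.
\end{equation}
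\end{enumerate}
Condition \eqref{R} is automatic in each of these cases: $\beta=0$; $\alpha\le1$; all $p_{0,j}\ge2$; $d\ge2$ and all $p_{0,j}$ equal. Let $\Theta$ denote the list consisting of $d,\alpha,\beta,\kappa_0,\kappa_1,\kappa_b$ and $(q_i,\bp_i)$, $i=0,1,2$.

We begin with the upper bound. For $\rho\in(0,1]$ let $D_\rho:=D\cap\big((t_0+\rho,\infty)\times B_{2-\rho}\big)$.

\begin{theorem}\label{T1}
Assume {\bf(H$_b$)} and {\bf(H$_f$)}. Let $p>0$, $\rho\in(0,1]$ and $\chi\in C_c^\infty((t_0+\rho,\infty)\times B_{2-\rho})$. There is $C=C(\Theta,p,\rho,\|\chi\|_{C^1})$ such that every sub-solution $u$ in $D$ satisfies
$$
\|u^+\|_{L^\infty(D_\rho)}+\|\Delta^{\alpha/4}(\chi u^+)\|_{L^2(J\times\R^d)}
\le C\Big(\|u^+\|_{L^p(D)}+\|\Tail(u^+)\|_{L^1(J)}+\|f\|_*\Big).
$$
\end{theorem}

\begin{remark}
Take $J=(-2,t\wedge2)$ and replace $f$ by $\chi_2f$, where $\chi_2$ is a cutoff equal to one on $D$. This gives \cite[Theorem 1.4]{CZ} under \eqref{R}, with an $L^1_t$ tail in place of an $L^2_t$ tail. Condition \eqref{R} is absent from \cite{CZ}, but Example \ref{Ex} shows that the statement is false when \eqref{R} is strictly reversed. We do not settle the case of equality in \eqref{R}. None of this affects the Harnack inequalities of \cite{CZ}, in which $\beta=0$.
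\end{remark}

The central result is the following weak Harnack inequality.

\begin{theorem}\label{T2}
Assume {\bf(H$_b$)} and {\bf(H$_f$)}. There is $C=C(\Theta)$ such that, if $u$ is a super-solution in $D$ and $u\ge0$ in $D$, then for almost every $(t,x)\in J\times B_{3/2}$,
\begin{equation}\label{WH}
\int_{t_0}^t\int_{\R^d}\frac{u^+(s,y)}{(1+|y|)^{d+\alpha}}\dif y\dif s
\le C\Big(u(t,x)+\|f\|_*+\|\Tail(u^-)\|_{L^1(J)}\Big).
\end{equation}
\end{theorem}

We restate this in the cylinders of \cite{CZ}. Put $Q_r:=(-r,r)\times B_r$.

\begin{corollary}\label{C}
Assume {\bf(H$_b$)} with $Q_4$ in place of $D$, and let $(q_0,\bp_0)\in\mI^0_\alpha$. Let $u$ be a super-solution in $Q_4$ with $u\ge0$ in $Q_4$. Then, with $C=C(\Theta)$,
\begin{equation}\label{C1}
\|u\|_{L^1((-2,-\frac12)\times B_{3/2})}\le C\Big(\inf_{(\frac12,2)\times B_{3/2}}u+\|f\one_{Q_2}\|_{L^{q_0}_tL^{\bp_0}_x}+\|\Tail(u^-)\|_{L^1(-2,2)}\Big).
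\end{equation}
If $u$ is a solution in $Q_4$, then also
\begin{equation}\label{C2}
\sup_{(-2,-1)\times B_1}u\le C\Big(\inf_{(1,2)\times B_1}u+\|f\one_{Q_4}\|_{L^{q_0}_tL^{\bp_0}_x}+\|\Tail(u^-)\|_{L^1(-4,4)}\Big).
\end{equation}
\end{corollary}

This contains the whole of \cite[Theorem 1.6]{CZ}. Indeed, \eqref{C1} is the first inequality of that theorem, with exponent $1$ instead of an unspecified positive exponent, and without the hypothesis $b,\dv b\in L^2(Q_4)$. The second inequality there has $\|u\|_{L^\infty((-4,4)\times\R^d)}$ on its right side and therefore holds trivially; \eqref{C2} is a version without that term. Our constants are not claimed to be uniform as $\alpha\to2$.

\subsection{Organization of the paper}
Section \ref{S2} contains two lemmas on function spaces and the maximum principle. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} and Corollary \ref{C} in Section \ref{S4}. The two sections are independent of each other, except for the proof of \eqref{C2}. No result of \cite{CZ} is used. The following conventions apply throughout.
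\begin{itemize}
\item Suprema and infima of measurable functions are essential ones.
\item Unless otherwise stated, $C,C_i,c,c_0$ are positive constants depending only on $\Theta$. In particular they do not depend on the time interval.
\item We write $a\wedge a'$ and $a\vee a'$ for minimum and maximum, $a^\pm:=(\pm a)\vee0$, and $\Delta^{\sigma}:=-(-\Delta)^{\sigma}$.
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{Function spaces}
The norm of $L^\bp(\R^d)$ is obtained by taking the $L^{p_j}$-norm in $x_j$ successively for $j=d,\dots,1$. The inequalities of H\"older, Minkowski and Young hold with their usual relations imposed coordinatewise \cite{BP}. We set $\|g\|_{\bH^\sigma_\bp}:=\|(1-\Delta)^{\sigma/2}g\|_{L^\bp}$.

Let $I\subset J$ be an interval. It is convenient to index norms on $I\times\R^d$ by reciprocal exponents. For $\ba=(a_0,\dots,a_d)$, let $\|\cdot\|_\ba$ be the mixed norm with exponent $1/a_0$ in $t$ and $1/a_j$ in $x_j$, and let
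$$
[\ba]:=\alpha a_0+a_1+\dots+a_d.
$$
Then $\|gh\|_{\ba+\ba'}\le\|g\|_\ba\|h\|_{\ba'}$ and $\||g|^\theta\|_{\theta\ba}=\|g\|_\ba^\theta$. A scalar added to a vector is added to each coordinate. The energy norm and the associated open set of indices are
$$
\|w\|_\sV:=\|w\|_{L^\infty(I;L^2)}+\|\Delta^{\alpha/4}w\|_{L^2(I\times\R^d)},\qquad
\sE:=\big\{\be\in(0,\tfrac12)^{1+d}:[\be]>\tfrac d2\big\}.
$$

\begin{lemma}\label{L1}
\begin{enumerate}[\rm(i)]
\item If $1\le p_j\le r_j$ for all $j$ and $\sigma>|\frac1\bp|-|\frac1\br|$, then $(1-\Delta)^{-\sigma/2}$ is bounded from $L^\bp$ to $L^\br$.
\item For $\be\in\sE$ we have $\|w\|_\be\le C_\be\|w\|_\sV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The heat kernel is a product of one-dimensional Gaussians. Young's inequality therefore bounds the norm of $e^{\tau\Delta}:L^\bp\to L^\br$ by a multiple of $\tau^{-(|1/\bp|-|1/\br|)/2}$. Now (i) follows from
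$$
(1-\Delta)^{-\sigma/2}=\frac1{\Gamma(\sigma/2)}\int_0^\infty\tau^{\sigma/2-1}e^{-\tau}e^{\tau\Delta}\dif\tau.
$$
For (ii), the condition $[\be]>d/2$ reads $\alpha e_0>\sum_{j\ge1}(\frac12-e_j)$. Put $r_j=1/e_j$. By (i) and Plancherel's theorem,
$$
\|w(t)\|_{L^\br}\le C_\be\|w(t)\|_{H^{\alpha e_0}}\le C_\be\|w(t)\|_{L^2}^{1-2e_0}\|w(t)\|_{H^{\alpha/2}}^{2e_0}.
$$
Raise this to the power $1/e_0$ and integrate over $I$.
\end{proof}

The next lemma handles all the source terms. A reader interested only in Corollary \ref{C} needs just the first paragraph of its proof.

\begin{lemma}\label{L2}
Let $\beta\in[0,\alpha/2)$ and $(q,\bp)\in\mI^\beta_\alpha$, with $1/p_j<\frac{\alpha+1}2-\beta$ for all $j$. There are $\be\in\sE$ and $C$, depending only on $d,\alpha,\beta,q,\bp$, such that
$$
\int_I\Big|\int_{\R^d}gw\dif x\Big|\dif t\le C\|g\|_{L^q(I;\bH^{-\beta}_\bp)}\|w\|_\sV\|\one_{\{w\ne0\}}\|_\be
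$$
for all $g\in L^q(I;L^\bp)$ and all bounded $w$ that have bounded support and are uniformly Lipschitz in $x$.
\end{lemma}

\begin{proof}
Put $\ba:=(\frac1q,\frac1{p_1},\dots,\frac1{p_d})$, so that $[\ba]<\alpha-\beta$. If $\beta=0$, then $\be:=(1-\ba)/2$ lies in $\sE$, and $\|gw\|_{L^1}\le\|g\|_\ba\|w\|_\be\|\one_{\{w\neq0\}}\|_\be$. Lemma \ref{L1}(ii) finishes this case.

Let $\beta>0$, and put $s:=\sum_{j\ge1}(a_j-\frac12)^+$. Then $\beta+s<\alpha/2$. This holds by hypothesis if at most one summand is nonzero; otherwise $\beta+s\le\beta+[\ba]-1<\alpha-1$. By Lemma \ref{L1}(i) we may replace each $p_j$ by $p_j\vee2$, and $\beta$ by a number slightly larger than $\beta+s$. The inequalities $\beta<\alpha/2$ and $[\ba]<\alpha-\beta$ are preserved. So we may assume $a_j\le\frac12$ for $j\ge1$.

Choose $\theta\in(2\beta/\alpha,1)$ with $[\ba]<\alpha(1-\theta/2)$. All coordinates of $\ba$ are then less than $1-\theta/2$, and hence
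$$
\be:=\frac12-\frac{\ba}{2-\theta}\in\sE,\qquad 1-\ba=\frac\theta2+(1-\theta)\be+\be.
$$
Write $\delta_zw:=w(t,x+z)-w(t,x)$ and $N:=\|w\|_\sV\|\one_{\{w\ne0\}}\|_\be$. By Plancherel's theorem, $\|\delta_zw\|_{L^2}\le C(|z|\wedge1)^{\alpha/2}\|w\|_\sV$. H\"older's inequality and Lemma \ref{L1}(ii) give
$$
\|\delta_zw\|_{1-\ba}\le\|\delta_zw\|_{L^2}^\theta\|\delta_zw\|_\be^{1-\theta}\|\one_{\{\delta_zw\ne0\}}\|_\be\le C(|z|\wedge1)^{\theta\alpha/2}N,
$$
and in the same way $\|w\|_{1-\ba}\le CN$. The formula $\xi^{\beta/2}=c_\beta\int_0^\infty(1-e^{-\tau\xi})\tau^{-1-\beta/2}\dif\tau$ yields
$$
(1-\Delta)^{\beta/2}w=w-\int_{\R^d}\delta_zw\ \nu(z)\dif z,
$$
where
$$
0\le\nu(z):=c_\beta\int_0^\infty\frac{e^{-\tau-|z|^2/(4\tau)}}{(4\pi\tau)^{d/2}}\frac{\mathrm d\tau}{\tau^{1+\beta/2}}\le\frac C{|z|^{d+\beta}}.
$$
Since $0<\beta<\theta\alpha/2$, Minkowski's inequality gives $\|(1-\Delta)^{\beta/2}w\|_{1-\ba}\le CN$. It remains to pair this function with $(1-\Delta)^{-\beta/2}g$.
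\end{proof}

We also record two direct consequences of \eqref{K}. First, $|\sL_t\varphi|\le C\|\varphi\|_{C^2_b}$. Second, let $0<r<R$ and $1\le R\le2$, and let the bounded function $g$ vanish on $I\times B_R$. Since $|x-y|\ge(R-r)|y|/2$ for $|x|<r$ and $|y|\ge R$,
\begin{equation}\label{tail}
|\sP g|=|\sL_tg|\le C(R-r)^{-d-\alpha}\Tail(g)\quad\text{in }I\times B_r.
\end{equation}

\subsection{A maximum principle}
We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. Let $g_\eps$ denote the convolution of $g$ with a standard mollifier \emph{in $x$ only}. The lemma states that if $v$ is bounded and $b\in L^1(I;W^{1,1}_{\rm loc})$, then
\begin{equation}\label{DL}
r_\eps:=(b\cdot\nabla v)_\eps-b\cdot\nabla v_\eps\longrightarrow0\quad\text{in }L^1(I;L^1_{\rm loc}),
\end{equation}
where $b\cdot\nabla v:=\dv(bv)-v\dv b$.

\begin{proposition}\label{MP}
Assume {\bf(H$_b$)} and {\bf(H$_f$)}. Let $I=(s,t)\subset J$, let $B\subset B_2$ be an open ball, and put $\Omega:=I\times B$. Let $M\ge0$, $0\le h\in L^1(I)$ and $F\in L^1(\Omega)$. Suppose that a bounded measurable function $v$ on $I\times\R^d$ satisfies:
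\begin{enumerate}[\rm(a)]
\item for each $k>0$, we have $v\le k$ outside some compact subset of $(s,t]\times B$;
\item $\sP v\le f+h+F$ in $\Omega$;
\item $v\le M$ and $F\le M(1+|b|)$ on $\{v>0\}$.
\end{enumerate}
Then there are $C,\gamma>0$, depending only on $\Theta$, such that
\begin{align}
\|v^+\|_\sV&\le C\big(M+\|f\|_*+\|h\|_{L^1}\big),\label{MP1}\\
\sup v^+&\le\|h\|_{L^1}+C\big(M+\|f\|_*\big)\,|\{v>0\}|^\gamma.\label{MP2}
\end{align}
\end{proposition}

\begin{proof}
Let $\be_0,\be_1,\be_2\in\sE$ be the indices that Lemma \ref{L2} assigns to $(\beta,q_0,\bp_0)$, $(0,q_1,\bp_1)$ and $(0,q_2,\bp_2)$. Put
$$
A:=M+\|f\|_*,\qquad Y(E):=\max_i\|\one_E\|_{\be_i},\qquad y(k):=Y(\{v>k\}).
$$
By (a), $\{v>0\}\subset\Omega$. If $\mu>0$ is the least coordinate of the $\be_i$, H\"older's inequality on $\Omega$ gives
\begin{equation}\label{y0}
y(0)\le C|\{v>0\}|^\mu\le C.
\end{equation}

{\sc Step 1.} We claim that
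\begin{equation}\label{En}
\|(v-k)^+\|_\sV\le C\big(A\,y(k)+\|h\|_{L^1}\big),\qquad k\ge0.
\end{equation}
Together with \eqref{y0}, this gives \eqref{MP1}.

Fix $k>0$, and put $w:=(v-k)^+$ and $w^\eps:=(v_\eps-k)^+$. By (a), there is a ball $B'\Subset B$ such that, for small $\eps$, $w^\eps$ vanishes outside $I\times B'$ and for times near $s$. The operator $\sL_t$ commutes with convolution in $x$. So (b) gives, in distributions on $I\times B'$,
$$
\partial_tv_\eps\le G^\eps:=\sL_tv_\eps+b\cdot\nabla v_\eps+f_\eps+h+F_\eps+r_\eps\in L^1(I\times B').
$$
It follows that $\frac12\partial_t(w^\eps)^2\le w^\eps G^\eps$. To see this, mollify in time, apply the chain rule and remove the time mollification, using that $v_\eps$ is bounded and $G^\eps$ is integrable.

We integrate this inequality in space and time. For two of the terms we use
$$
\int w^\eps\sL_tv_\eps\le-c\|\Delta^{\alpha/4}w^\eps\|_{L^2}^2,\qquad
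\int w^\eps\,b\cdot\nabla v_\eps=-\frac12\int(w^\eps)^2\dv b\le M\int|\dv b|\,w^\eps.
$$
The first follows from \eqref{K}, symmetrization and the inequality
$$
\big(v_\eps(x)-v_\eps(x')\big)\big(w^\eps(x)-w^\eps(x')\big)\ge\big(w^\eps(x)-w^\eps(x')\big)^2.
$$
As $\eps\to0$, we have $w^\eps\to w$ boundedly and almost everywhere. Hence $(F_\eps+r_\eps)w^\eps\to Fw$ in $L^1$ by \eqref{DL}, and $Fw\le M(1+|b|)w$ by (c). Therefore
$$
\|w^\eps\|_\sV^2\le CM\int_\Omega\big(1+|b|+|\dv b|\big)w^\eps+C\int_I\Big|\int f_\eps w^\eps\Big|+C\int_\Omega hw^\eps+o(1).
$$
Apply Lemma \ref{L2} to $(1+|b|)\one_\Omega$, to $|\dv b|\one_\Omega$ and to $f_\eps$, noting that $\|f_\eps\|_*\le\|f\|_*$. Since also $\int_\Omega hw^\eps\le C\|h\|_{L^1}\|w^\eps\|_\sV$, we obtain
$$
\|w^\eps\|_\sV^2\le C\Big(A\,Y(\{v_\eps>k\})+\|h\|_{L^1}\Big)\|w^\eps\|_\sV+o(1).
$$
The norm $\|w^\eps\|_\sV$ is finite, so it can be absorbed. Moreover $\limsup\one_{\{v_\eps>k\}}\le\one_{\{v\ge k\}}$ almost everywhere, and all these sets lie in $\Omega$. Fatou's lemma, used on both sides, gives
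$$
\|(v-k)^+\|_\sV\le C\big(A\,Y(\{v\ge k\})+\|h\|_{L^1}\big).
$$
Applying this at levels that decrease strictly to a given $k\ge0$ proves \eqref{En}.

{\sc Step 2.} We prove \eqref{MP2}. The function $v(r,x)-\int_s^rh$ is at most $v$, and it satisfies (a)--(c) with $h=0$. So we may assume $h=0$. By \eqref{En} we may also assume $A\,y(0)>0$.

Since $\sE$ is open, there is $\lambda>1$ with $\be_i/\lambda\in\sE$ for all $i$. For $l>k\ge0$, Lemma \ref{L1}(ii) and \eqref{En} give
$$
(l-k)\,y(l)^{1/\lambda}\le\max_i\|(v-k)^+\|_{\be_i/\lambda}\le C_1A\,y(k).
$$
Put $\lambda':=\lambda/(\lambda-1)$, $k_*:=2^{\lambda'}C_1A\,y(0)^{1/\lambda'}$ and $k_n:=(1-2^{-n})k_*$. Then $y(k_n)\le2^{-n\lambda'}y(0)$ by induction, because this bound implies
$$
y(k_{n+1})\le\Big(2^{-(n+1)(\lambda'-1)}y(0)^{1/\lambda}\Big)^\lambda=2^{-(n+1)\lambda'}y(0).
$$
Thus $v\le k_*$ almost everywhere. By \eqref{y0}, this is \eqref{MP2} with $\gamma=\mu/\lambda'$.
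\end{proof}

\section{Upper bound for sub-solutions: Proof of Theorem \ref{T1}}\label{S3}

In this section the factor $|\{v>0\}|^\gamma$ is made small by raising the level. Constants may now also depend on $p$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S(\rho):=\|u^+\|_{L^\infty(D_\rho)}$, with $S(\rho)=0$ if $D_\rho$ is empty. Let $\mathcal A$ be the sum in parentheses in the theorem. We may assume $\|u^+\|_{L^p(D)}>0$.

Fix $\rho\in(0,1]$ with $D_\rho\ne\emptyset$, and write $S:=S(\rho/2)$. Choose a smooth $\eta:\R^{1+d}\to[0,1]$ that equals one on $D_\rho$, vanishes outside $(t_0+\frac34\rho,\infty)\times B_{2-3\rho/4}$, and satisfies $\|\eta\|_{C^2_b}\le C\rho^{-2}$. For $k\ge0$ define
$$
v:=u\wedge S-S(1-\eta)-k,\qquad I:=(t_0+\tfrac\rho2,t_1),\qquad B:=B_{2-2\rho/3}.
$$
Then $v\le S\eta$, $v=u-k$ on $D_\rho$, and $\{v>0\}\subset D\cap\{u>k\}$. The function $u-u\wedge S=(u-S)^+$ vanishes on $I\times B_{2-\rho/2}$. So \eqref{tail} gives
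$$
\sP v\le f+C\rho^{-d-\alpha}\Tail(u^+)+S\,\sP\eta\quad\text{in }I\times B.
$$
Since $|\sP\eta|\le C\rho^{-2}(1+|b|)$, Proposition \ref{MP} applies with $M=C\rho^{-2}S$. For $k>0$, \eqref{MP2} and Chebyshev's inequality yield
$$
S(\rho)\le k+C\rho^{-d-\alpha}\mathcal A+C\rho^{-2}\Big(\frac{\|u^+\|_{L^p(D)}}k\Big)^{p\gamma}S(\rho/2).
$$
Let $N:=(d+\alpha)\vee\frac2{p\gamma}$. Take $k:=C_2\rho^{-N}\|u^+\|_{L^p(D)}$, with $C_2$ so large that the coefficient of $S(\rho/2)$ is at most $2^{-N-1}$. Then
$$
\rho^NS(\rho)\le\tfrac12(\rho/2)^NS(\rho/2)+C\mathcal A,\qquad0<\rho\le1.
$$
As $u$ is bounded, $\sup_\rho\rho^NS(\rho)$ is finite, and so it is at most $2C\mathcal A$. This is the $L^\infty$-bound.

For the energy bound take $k=0$. By \eqref{MP1} and the bound just proved, $\|v^+\|_\sV\le C_\rho\mathcal A$. Finally, $\chi u^+=\chi v^+$ on $J\times\R^d$, and multiplication by $\chi(t,\cdot)$ is bounded on $H^{\alpha/2}$ with norm at most $C\|\chi\|_{C^1}$.
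\end{proof}

The following example explains condition \eqref{R}. It is not used elsewhere.

\begin{example}\label{Ex}
Let $\beta\in[0,\alpha/2)$ and $(q_0,\bp_0)\in\mI^\beta_\alpha$, and suppose that $1/p_{0,j}>\frac{\alpha+1}2-\beta$ for some $j$. One such choice is
$$
d=1,\qquad\alpha=\tfrac32,\qquad\beta=\tfrac23,\qquad p_0=\tfrac32,\qquad q_0=12.
$$
Take $b=0$ and $\sL_t=\Delta^{\alpha/2}$. For $n\ge1$ let $u_n:=g(nx_j)\zeta(t,x')$, where $x'$ denotes the other space variables and $g,\zeta$ are nonnegative smooth bumps such that $u_n$ is supported in $Q_1$. Put $f_n:=\sP u_n$ and $\sigma:=\alpha-\beta-1/p_{0,j}>0$.

Interpolating between $\|u_n(t)\|_{L^{\bp_0}}\le Cn^{-1/p_{0,j}}$ and $\|(1-\Delta)u_n(t)\|_{L^{\bp_0}}\le Cn^{2-1/p_{0,j}}$ gives $\|u_n(t)\|_{\bH^{\alpha-\beta}_{\bp_0}}\le Cn^\sigma$. The operator $\Delta^{\alpha/2}(1-\Delta)^{-\alpha/2}$ is convolution with a finite measure \cite[Chapter V, Lemma 2]{Stein}, and $\partial_tu_n$ is uniformly bounded. Hence $\|f_n\|_*\le Cn^\sigma$, and the same holds after multiplication by a fixed smooth cutoff.

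Also, $u_n$ is uniformly bounded and $\Tail(u_n)=0$. On the other hand, Plancherel's theorem gives $\|\Delta^{\alpha/4}u_n\|_{L^2}\ge cn^{(\alpha-1)/2}$. Since $\sigma<(\alpha-1)/2$, the energy bound fails as $n\to\infty$.
\end{example}

\section{Weak Harnack inequality: Proof of Theorem \ref{T2}}\label{S4}

Here the factor $|\{v>0\}|^\gamma$ is made small by shortening the time interval. Let $u$ be as in Theorem \ref{T2}, and set
$$
\omega(y):=(1+|y|)^{-d-\alpha},\qquad m(t):=\int_{\R^d}u^+(t,y)\omega(y)\dif y,\qquad
\mathcal A:=\|f\|_*+\|\Tail(u^-)\|_{L^1(J)}.
$$

\begin{lemma}\label{L3}
There is $\delta=\delta(\Theta)>0$ such that, for almost every $(r,x)\in J\times B_{3/2}$,
\begin{equation}\label{short}
\int_{(r-\delta)\vee t_0}^rm\le C\big(u(r,x)+\mathcal A\big).
\end{equation}
\end{lemma}

\begin{proof}
We split off a bounded part of the kernel. The kernel $K':=K-\frac{\kappa_0}2\omega$ satisfies \eqref{K} with $\kappa_0/2$ in place of $\kappa_0$. Denote its operators by $\sL'_t$ and $\sP'$. Then
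$$
\sP'u^+=\sP u+\sP u^-+\tfrac{\kappa_0}2\big(\omega*u^+-\|\omega\|_{L^1}u^+\big).
$$
The function $u^-$ vanishes on $D$, and $\omega(x-y)\ge3^{-d-\alpha}\omega(y)$ for $x\in B_2$. So by \eqref{tail},
\begin{equation}\label{source}
\sP'u^+\ge f-h+c_0m-C_0u^+\quad\text{in }J\times B_{7/4},\qquad h:=C\Tail(u^-).
\end{equation}

Fix $\varphi\in C_c^\infty(B_{7/4};[0,1])$ with $\varphi=1$ on $B_{3/2}$. Let $I=(s,t)\subset J$ have length at most $\delta$, and define
$$
\Lambda(r):=c_0\int_s^rm,\qquad v(r,x):=\Lambda(r)\varphi(x)-u^+(r,x),\qquad r\in I.
$$
We check the hypotheses of Proposition \ref{MP} for $\sP'$ on $I\times B_{7/4}$. Condition (a) holds because $v\le\Lambda\varphi$ and $\Lambda$ is continuous with $\Lambda(s)=0$. Since $\Lambda'\varphi\le c_0m$, \eqref{source} gives (b) in the form
$$
\sP'v\le-f+h+F,\qquad F:=C_0u^+-\Lambda\big(\sL'_r\varphi+b\cdot\nabla\varphi\big).
$$
On $\{v>0\}$ we have $u^+<\Lambda(t)$, so (c) holds with $M=C\Lambda(t)$. As $|\{v>0\}|\le|B_2|\delta$, \eqref{MP2} yields
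$$
\sup v\le\|h\|_{L^1}+C_3\delta^\gamma\big(\Lambda(t)+\|f\|_*\big).
$$
Fix $\delta$ by $C_3\delta^\gamma=\frac12$. Then
$$
\Lambda(r)-\tfrac12\Lambda(t)\le u(r,x)+C\mathcal A\qquad\text{for almost every }(r,x)\in I\times B_{3/2}.
$$
Outside a single null set, this holds for all admissible rational $s<r<t$. Let $t\downarrow r$, and then let $s\downarrow(r-\delta)\vee t_0$. This gives \eqref{short}.
\end{proof}

It remains to chain these intervals together.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $J_i:=J\cap\big(t_0+\frac{(i-1)\delta}2,\,t_0+\frac{i\delta}2\big)$ and $m_i:=\int_{J_i}m$ for $i\ge1$. At most $1+16/\delta$ of these intervals are nonempty, and all but the last have length $\delta/2$.

If $r\in J_{i+1}$, then $J_i\subset(r-\delta,r)$. When $J_{i+1}$ has full length, averaging \eqref{short} over $J_{i+1}\times B_{3/2}$ therefore gives
$$
m_i\le C(m_{i+1}+\mathcal A).
$$
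Now let $t\in J_{n+1}$ with $n\ge1$. Iterating a bounded number of times, we get $m_1+\dots+m_n\le C(m_n+\mathcal A)$. Since $J_n\subset(t-\delta,t)$, it follows that
$$
\int_{t_0}^tm\le C\Big(\int_{(t-\delta)\vee t_0}^tm+\mathcal A\Big).
$$
This is also trivially true for $t\in J_1$. One more application of \eqref{short} proves \eqref{WH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We take $\beta=0$, so that \eqref{R} holds. For \eqref{C1}, apply Theorem \ref{T2} with $J=(-2,2)$ and source $f\one_{Q_2}$. For $t>\frac12$, the left side of \eqref{WH} is at least $c\|u\|_{L^1((-2,-1/2)\times B_{3/2})}$.

For \eqref{C2}, apply Theorem \ref{T1} with $J=(-3,-1)$, $\rho=p=1$ and source $f\one_{Q_4}$. This gives
$$
\sup_{(-2,-1)\times B_1}u\le C\Big(\int_{-3}^{-1}\int_{\R^d}u^+\omega\dif y\dif s+\|f\one_{Q_4}\|_{L^{q_0}_tL^{\bp_0}_x}\Big).
$$
By Theorem \ref{T2} with $J=(-3,2)$, the integral is bounded by the right side of \eqref{C2}.
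\end{proof}

\end{document}
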